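\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[Remainder terms for Neumann eigenvalues]{Optimal remainder terms in the isoperimetric lower bound for Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandolini, Chiacchio and Trombetti bounded from below the first nontrivial Neumann eigenvalue of the $p$-Laplacian in a Lipschitz domain $\Omega\subset\R^n$ in terms of $|\Omega|$ and of the relative isoperimetric constant $K_n(\Omega)$. We show that their bound can always be multiplied by $1+c\,K_n(\Omega)^{4n/(n-1)}$, and that this exponent is optimal for all $n\ge3$ and $p>1$. For simply connected planar domains we prove that the optimal exponent is $6$.
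\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $1<p<\infty$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. We study the first nontrivial eigenvalue of the problem
\[
-\Delta_pu=\mu|u|^{p-2}u\quad\text{in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\quad\text{on }\partial\Omega,
\]
namely
\[
\mu_1(\Omega)=\min\left\{\frac{\int_\Omega|Du|^p\,dx}{\int_\Omega|u|^p\,dx}:\ u\in W^{1,p}(\Omega)\setminus\{0\},\ \int_\Omega|u|^{p-2}u\,dx=0\right\}.
\]
For convex sets and $p=2$, the Payne--Weinberger inequality \cite{PW} bounds $\mu_1(\Omega)$ from below by means of the diameter. Without convexity one can use the relative isoperimetric constant
\[
K_n(\Omega)=\inf_{E\subset\Omega}\frac{P_\Omega(E)}{\min\{|E|,|\Omega\setminus E|\}^{1-1/n}},
\]
where $P_\Omega$ is the perimeter in $\Omega$. It is invariant under dilations, and $0<K_n(\Omega)\le K_n(\R^n)=n\omega_n^{1/n}$. Brandolini, Chiacchio and Trombetti \cite{BCT1} proved that
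\begin{equation}\label{bct}
\mu_1(\Omega)\ge\B(\Omega):=2^{p/n}\left(\frac{K_n(\Omega)}{K_n(\R^n)}\right)^p\lambda_1(\Omega^\sharp),
\end{equation}
where $\lambda_1(\Omega^\sharp)$ is the first Dirichlet eigenvalue of the $p$-Laplacian in a ball of measure $|\Omega|$. They showed that the constant is sharp for $n=p=2$. Recently \cite{BCT2} they extended the sharpness to all $n$ and $p$ by means of thin double cones, a family also used in \cite{BNT}.

Along these families $K_n(\Omega)\to0$. This leaves open whether \eqref{bct} is the best estimate in terms of $|\Omega|$ and $K_n(\Omega)$. We show that it is not, for any value of $K_n(\Omega)$, and we find the order of the missing term.

\begin{theorem}\label{main}
For $n\ge2$ and $p>1$ there is $c=c(n,p)>0$ such that every bounded Lipschitz domain $\Omega\subset\R^n$ satisfies
\begin{equation}\label{est}
\mu_1(\Omega)\ge\Big(1+c\,K_n(\Omega)^{\frac{4n}{n-1}}\Big)\B(\Omega).
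\end{equation}
If $n\ge3$ the exponent is optimal: there are $C=C(n,p)$ and bounded Lipschitz domains $\Omega_\beta$, with $K_n(\Omega_\beta)\to0$ as $\beta\to0$, such that
\begin{equation}\label{opt}
\mu_1(\Omega_\beta)\le\Big(1+C\,K_n(\Omega_\beta)^{\frac{4n}{n-1}}\Big)\B(\Omega_\beta).
\end{equation}
\end{theorem}

In particular equality never holds in \eqref{bct}. In the plane the exponent in \eqref{est} is $8$, and it can be lowered when there are no holes.

\begin{theorem}\label{plane}
For $p>1$ there is $c=c(p)>0$ such that every bounded, simply connected Lipschitz domain $\Omega\subset\R^2$ satisfies
\begin{equation}\label{est2}
\mu_1(\Omega)\ge\big(1+c\,K_2(\Omega)^6\big)\B(\Omega).
\end{equation}
The exponent $6$ is optimal, even among triangles.
\end{theorem}

For multiply connected planar domains these results place the best exponent in $[6,8]$; we do not determine it.

Both remainders come from the corner of the function $\min\{s,|\Omega|-s\}^{1-1/n}$ at $s=|\Omega|/2$. If \eqref{bct} is almost an equality, the level sets of an eigenfunction are almost isoperimetric on both sides of its median. Tilting them across the median costs perimeter at second order, while the corner gives a gain at first order. This proves \eqref{est}. The domains in \eqref{opt} are thin spindles crossed by many longitudinal holes, whose size is tuned so as to prescribe the area of the level sets. For \eqref{est2} we show that the corner would force a corner in the modulus of the gradient of the eigenfunction, against interior regularity.

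Section 2 contains the auxiliary results. Theorem \ref{main} is proved in Section 3 and Theorem \ref{plane} in Section 4.

\section{A deficit estimate and a one-dimensional inequality}

We write $p'=p/(p-1)$. The letters $c,C$ denote positive constants depending only on $n$ and $p$. Let $\lambda$ be the first Dirichlet eigenvalue of the unit ball, so that
\[
\B(\Omega)=\lambda\,(K_n(\Omega)/n)^p\,(2/|\Omega|)^{p/n}.
\]
We put $K=K_n(\Omega)$ and dilate $\Omega$ in such a way that
\begin{equation}\label{norm}
V:=|\Omega|=\frac{2A}{n},\qquad\text{where}\quad A=\beta^{n-1},\quad \beta=\frac{K^{n/(n-1)}}{n}\le C.
\end{equation}
Then $\B(\Omega)=\lambda$. The function $I(s)=K\min\{s,V-s\}^{1-1/n}$ satisfies $P_\Omega(E)\ge I(|E|)$ and
\begin{equation}\label{corner}
I(s)=A-(n-1)|s-V/2|+O\big(|s-V/2|^2/A\big).
\end{equation}
We set $\mu=\mu_1(\Omega)$ and measure the deficit in \eqref{bct} by
\[
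\delta=(\mu/\lambda)^{1/(p-1)}-1 .
\]

Let $u$ be an eigenfunction for $\mu$ and let $u^\star$ be its decreasing rearrangement on $(0,V)$. The function $w=u-u^\star(V/2)$ has median $0$. We put
\[
m(t)=|\{w>t\}|,\qquad P(t)=P_\Omega(\{w>t\}).
\]
By Ryff's theorem \cite{R} there is a measure preserving map $\sigma:\Omega\to(0,V)$ with $u=u^\star\circ\sigma$ a.e. Since $Dw=0$ a.e.\ on each level set, $\sigma=m(w)$ a.e.\ in $\{Dw\ne0\}$. Define
\[
Q(s)=\mu\int_0^s|u^\star|^{p-2}u^\star,\qquad g=(Q/I)^{1/(p-1)},\qquad G=g\circ\sigma .
\]
The function $Q$ is concave, positive in $(0,V)$, and vanishes at $0$ and $V$. We normalize $u$ by $Q(V/2)=A$. Concavity then gives
\begin{equation}\label{Q}
|Q(s)-A|\le n|s-V/2| .
\end{equation}
Finally, by Young's inequality,
\[
Y:=\frac1p|Du|^p+\frac1{p'}G^p-G^{p-1}|Du|\ge0 .
\]
The first lemma is a version of the symmetrization argument of \cite{BCT1} in which the nonnegative terms are kept.

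\begin{lemma}\label{deficit}
If $\delta\le1$, then $\int_\Omega|Du|^p\,dx\le CA$ and
\begin{equation}\label{def}
\int_\Omega Y\,dx+\int_{\{0<m<V\}} g(m(t))^{p-1}\big(P(t)-I(m(t))\big)\,dt\le C\delta A .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\eta\le1$ and $b=\eta V/2$. With $s=Ar^n/n$ we have $I=ds/dr$ on $(0,b)$. Hence the Poincar\'e inequality for radial functions in the ball of radius $\eta^{1/n}$ reads
\[
\|\phi\|_{L^p(0,b)}\le\eta^{1/n}\lambda^{-1/p}\|I\phi'\|_{L^p(0,b)},\qquad\phi(b)=0.
\]
Take $\phi(s)=\int_s^bh/I$ with $h\in C_c(0,b)$. Since $\int_0^b hQ/I=\int_0^bQ'\phi$, duality gives
\begin{equation}\label{hardy}
\int_0^bg^p=\int_0^b(Q/I)^{p'}\le\eta^{p'/n}\lambda^{1-p'}\int_0^b|Q'|^{p'} .
\end{equation}
The same holds on $(V-b,V)$. Put $\mathcal E=\int_\Omega|Du|^p=\mu\int_\Omega|u|^p$. Then $\int_0^V|Q'|^{p'}=\mu^{p'-1}\mathcal E$, and the choice $\eta=1$ yields $\int_0^Vg^p\le(1+\delta)\mathcal E$.

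By Fubini's theorem and the constraint on $u$ we have $\int Q(m(t))\,dt=\mu\int_\Omega|u|^p=\mathcal E$. By the coarea formula, $\int_\Omega G^{p-1}|Du|=\int g(m)^{p-1}P\,dt$. So the left-hand side of \eqref{def}, which is nonnegative, equals
\[
\frac1{p'}\Big(\int_0^Vg^p-\mathcal E\Big)\le\frac{\delta}{p'}\,\mathcal E .
\]
It remains to bound $\mathcal E$. Choose $\eta^{p'/n}=1/4$. By \eqref{Q}, $g\le C$ on $(b,V-b)$. Thus \eqref{hardy} gives $\mathcal E\le\int_0^Vg^p\le\frac12\mathcal E+CA$.
\end{proof}

Next we describe $w$ near its median.

\begin{lemma}\label{layer}
Let $\ell>0$ and $L=\{|w|<\ell\}$. As $\ell+\delta/\ell\to0$, uniformly with respect to $\Omega$, the following hold.
\begin{itemize}
\item[(i)] $\sigma=V/2-Aw+o(\ell A)$ a.e.\ in $L$, and $m(t)=V/2-At+o(\ell A)$ uniformly for $|t|\le\ell$.
\item[(ii)] $\int_{-\ell}^\ell\big(P(t)-I(m(t))\big)dt\le C\delta A$.
\item[(iii)] $\int_L\big||Dw|-1\big|\,dx=o(\ell A)$ and $|L\cap\{|Dw|<1/2\}|\le C\delta A$.
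\end{itemize}
\end{lemma}

\begin{proof}
On the interval $S=[V/2-2\ell A,V/2+2\ell A]$ we have $g=1+O(\ell)$ and $I=A(1+O(\ell))$, by \eqref{corner} and \eqref{Q}. On $\sigma^{-1}(S)$, therefore, $Y\ge c$ where $|Dw|<1/2$, and $\big||Dw|-G\big|\le\varepsilon+C_\varepsilon Y$ for each $\varepsilon>0$. By \eqref{def}, (iii) holds with $\sigma^{-1}(S)$ in place of $L$. For $s_1<s_2$ in $S$, the coarea formula and \eqref{def} now give
\begin{align*}
s_2-s_1+o(\ell A)&=\int_{\{s_1<\sigma<s_2\}}|Dw|\,dx=\int_{w^\star(s_2)}^{w^\star(s_1)}P(t)\,dt\\
&=A(1+O(\ell))\big(w^\star(s_1)-w^\star(s_2)\big)+O(\delta A).
\end{align*}
As $w^\star(V/2)=0$, it follows that $w^\star(s)=(V/2-s)/A+o(\ell)$ uniformly on $S$. By monotonicity, $L\subset\sigma^{-1}(S)$ and $m([-\ell,\ell])\subset S$. All the claims follow.
\end{proof}

The last lemma is needed only for \eqref{opt}, and in it $\beta$ is a free parameter. Given $H\in(0,1)$, let
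\[
j(x)=x^{1-1/n}+\tfrac1n(x-1+H)_+,\qquad \J(s)=j\big(\operatorname{dist}(s,2\mathbb Z)\big).
\]
On $(0,1]$ the function $j$ is increasing and $j(x)/x$ is nonincreasing. Hence $\J$ is even, $2$-periodic and subadditive. For $0\le f\le1$ we write $\hat f=\min\{f,1-f\}$.

\begin{lemma}\label{oned}
Given $c_0>0$, there are $M,\beta_0>0$, depending on $n$ and $c_0$, with the following property. Let $0<\beta\le\beta_0$ and $H=M\beta^2$. Let $f\in BV(0,2)$, $0\le f\le1$, and set
\[
v=\int_0^2f,\qquad \rho=\min\{v,2-v\}^{1/n},\qquad\Lambda=\frac{c_0}{\beta\rho},
\]
where we assume $\rho>0$. Then the total variation $\F(f)$ of the vector measure $(\J Df,\Lambda\hat f\,ds)$ on $(0,2)$ is at least $\rho^{n-1}$.
\end{lemma}

\begin{proof}
Mollifying the even periodic extension of $f$ preserves $v$ and, in the limit, does not increase $\F$. So we may take $f$ smooth. Let $m_f(\tau)=|\{f>\tau\}|$ and $\bar s=m_f(1/2)$. Replacing $f$ by $1-f$ if necessary, assume $\bar s\le1$. We may also assume $\Lambda\int\hat f\le\rho^{n-1}$. Then $|v-\bar s|\le\int\hat f\le\beta\rho^n/c_0$, so $\rho^n/2\le\bar s\le2\rho^n$ for small $\beta$.

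For a.e.\ $\tau$, the number $\pm m_f(\tau)$ is congruent modulo $2$ to the alternating sum of the points of $f^{-1}(\tau)$. Therefore $\sum_{f(s)=\tau}\J(s)\ge\J(m_f(\tau))$. Let $\gamma:[0,2]\to[0,1]$ be continuous, and write $f=f^\star\circ\sigma_f$ with $\sigma_f$ measure preserving. We apply the inequality $\sqrt{x^2+y^2}\ge(1-\gamma^2)|x|+\gamma y$, with $\gamma$ evaluated at $\sigma_f$. The coarea formula and Fubini's theorem give
\begin{equation}\label{Xi}
\F(f)\ge\int_0^1\Xi(m_f(\tau))\,d\tau,\qquad
\Xi(s)=\big(1-\gamma(s)^2\big)\J(s)+\Lambda\Big|\int_{\bar s}^s\gamma\Big| .
\end{equation}
With $h=s-\bar s$, we choose
\[
\gamma(s)=\varepsilon\min\{1,\Lambda|h|\rho^{1-n}\},\qquad\text{and put}\quad W(s)=\min\{\Lambda|h|,\Lambda^2h^2\rho^{1-n}\}.
\]
The last term of $\Xi$ is at least $\varepsilon W/2$. Let $l$ be the tangent line to $s^{1-1/n}$ at $\bar s$. Since $\J\le2l\le C(\rho^{n-1}+|h|/\rho)$ and $\Lambda\ge1/\rho$, we have $\gamma^2\J\le C\varepsilon^2W$. Hence $\Xi\ge\J+\varepsilon W/4$ for a suitable $\varepsilon=\varepsilon(n)$.

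For small $\beta$,
\[
l(s)-s^{1-1/n}\le C\min\{|h|/\rho,\,h^2/\rho^{n+1}\}\le\varepsilon W/8 .
\]
Moreover $s^{1-1/n}-\J(s)\le2(s-1)_+-\frac1n(H-|s-1|)_+$. The right-hand side is nonpositive if $s\le1+H/(2n+1)$. Otherwise it is at most $2h$, and $h\ge H/(2n+1)$. In this case, since $\rho\le1$,
\[
W\ge h\min\{c_0/\beta,\ c_0^2M/(2n+1)\}\ge16h/\varepsilon,
\]
provided $M$ is large and $\beta$ is small. Thus $\Xi\ge l$ on $[0,2]$. As $\int_0^1m_f=v$, \eqref{Xi} gives $\F(f)\ge l(v)\ge v^{1-1/n}\ge\rho^{n-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The lower bound}
Let $\kappa>0$ and $\ell=\kappa\beta^2$. We show that the assumption
\begin{equation}\label{absurd}
\delta\le\kappa\ell^2=\kappa^3\beta^4
\end{equation}
is contradictory if $\kappa=\kappa(n,p)$ is small. By \eqref{norm} this proves \eqref{est}. Here $o(1)$ refers to $\kappa\to0$, uniformly in $\Omega$. Since $\beta\le C$, Lemma \ref{layer} applies.

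\smallskip\noindent\emph{Step 1: a transverse function.}
Let $L_0=\{|w|<\ell/4\}$, so that $|L_0|=(\frac12+o(1))\ell A$. Define $c_1$ by $(2n+n\omega_n^{1/n})c_1^{n-1}=1/4$, and let $\mathcal C$ be a closed cube of side $c_1\beta$. We use the usual comparison behind density estimates. For $E_t=\{w>t\}$,
\[
I(m(t))-K|\mathcal C|^{1-1/n}\le P_\Omega(E_t\setminus\mathcal C)\le P(t)-|D\chi_{E_t}|(\Omega\cap\mathcal C)+2n(c_1\beta)^{n-1}.
\]
Hence $|D\chi_{E_t}|(\Omega\cap\mathcal C)\le P(t)-I(m(t))+A/4$. Integrating over $|t|<\ell/4$ and using Lemma \ref{layer} (ii), (iii), we get
\[
|L_0\cap\mathcal C|\le\big(\tfrac18+o(1)\big)\ell A<\tfrac12|L_0|.
\]
For each $i$ choose $a_i<b_i$ with $|L_0\cap\{x_i<a_i\}|=|L_0\cap\{x_i>b_i\}|=|L_0|/(4n)$. The box $\prod[a_i,b_i]$ contains at least half of $L_0$, so $b_i-a_i>c_1\beta$ for some $i$. Truncating an affine function of $x_i$, we obtain $\zeta:\R^n\to[-1,1]$ with
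\begin{equation}\label{zeta}
|D\zeta|\le\frac{2}{c_1\beta},\qquad |L_0\cap\{\zeta=1\}|=|L_0\cap\{\zeta=-1\}|=\frac{|L_0|}{4n}.
\end{equation}

\smallskip\noindent\emph{Step 2: the cost of tilting.}
Let
\[
\phi=\tfrac12(\ell-|w|)_+\zeta,\qquad w_\pm=w\pm\phi,\qquad m_\pm(t)=|\{w_\pm>t\}|.
\]
Then $w_\pm=w$ outside $L$, and $|w_\pm|<\ell$ in $L$. Moreover $Dw_\pm=\alpha_\pm Dw\pm z$ in $L$, where
\[
\alpha_\pm=1\mp\tfrac12\zeta\operatorname{sgn}w\ge\tfrac12,\qquad z=\tfrac12(\ell-|w|)D\zeta,\qquad|z|\le C\ell/\beta\le C .
\]
Where $|Dw|\ge1/2$, the inequality $|X+z|\le|X|+z\cdot X/|X|+|z|^2/(2|X|)$ gives
\[
|Dw_+|+|Dw_-|\le2|Dw|+4|z|^2.
\]
Elsewhere the same holds with $2|z|$ in place of $4|z|^2$. By Lemma \ref{layer} and \eqref{absurd},
\[
\int_L\big(|Dw_+|+|Dw_-|-2|Dw|\big)dx\le C\ell^3A/\beta^2+C\delta A\le C\kappa\ell^2A .
\]
The coarea formula, the isoperimetric inequality for the level sets of $w_\pm$, and Lemma \ref{layer} (ii) yield
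\begin{equation}\label{cost}
\int_{-\ell}^\ell\big(I(m_+)+I(m_-)-2I(m)\big)dt\le C\kappa\ell^2A .
\end{equation}

\smallskip\noindent\emph{Step 3: the gain from the corner.}
Let $v$ be one of $w,w_+,w_-$. Denote by $m_v$ its distribution function and by $\bar v$ its truncation at $\pm\ell$. For $|a|\le\ell$,
\begin{equation}\label{cake}
\int_\Omega|\bar v-a|\,dx=\ell V+\int_a^\ell(m_v-V/2)\,dt-\int_{-\ell}^a(m_v-V/2)\,dt .
\end{equation}
The minimum is attained at a median of $\bar v$ and equals $\ell V-\int_{-\ell}^\ell|m_v-V/2|$. Since $|m_v(t)-V/2|\le2\ell A$ for $|t|<\ell$, \eqref{corner} gives
\[
\int_{-\ell}^\ell I(m_v)\,dt=2\ell A-(n-1)\ell V+(n-1)\min_a\int_\Omega|\bar v-a|\,dx+O(\ell^3A).
\]
Write the medians of $\bar w_\pm=\bar w\pm\phi$ as $a\pm b$; then $|a|\le\ell$. Using $|x+y|+|x-y|=2\max\{|x|,|y|\}$, we can rewrite \eqref{cost} as
\[
\int_\Omega\max\{|\bar w-a|,|\phi-b|\}\,dx\le\int_\Omega|\bar w|\,dx+o(\ell^2A).
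\]
By \eqref{cake} and Lemma \ref{layer} (i), $\int_\Omega|\bar w-a|=\int_\Omega|\bar w|+Aa^2+o(\ell^2A)$. Therefore
\begin{equation}\label{final}
Aa^2+\int_\Omega\big(|\phi-b|-|\bar w-a|\big)_+dx=o(\ell^2A).
\end{equation}
In particular $a=o(\ell)$, so $|\bar w-a|\le(\frac14+o(1))\ell$ in $L_0$. On the other hand $|\phi-b|\ge3\ell/8$ on one of the two sets $L_0\cap\{\zeta=\pm1\}$, according to the sign of $b$. By \eqref{zeta}, the integral in \eqref{final} is at least $(\frac1{64n}+o(1))\ell^2A$. This is a contradiction. \qed

\subsection{Optimality of the exponent}
Let $k=n-1\ge2$ and let $\beta$ be a small parameter. Put $H=M\beta^2$, with $M$ to be fixed by Lemma \ref{oned}. The constants in the errors of order $\beta^4$ may depend on $M$. The other constants do not, once $\beta$ is small in terms of $M$.

\smallskip\noindent\emph{Step 1: the section.}
Divide $(-1,1)^k$ into $N^k$ equal cubic cells, with $N=\lceil\beta^{-2}\rceil$. In each cell use the rescaled coordinate $\xi\in[-1,1]^k$, and let $\|\xi\|=\max|\xi_i|$. Let $\omega$ be obtained from $(-1,1)^k$ by removing from each cell the hole $\{\|\xi\|^k\le1/2\}$. We denote by $dz$ the normalized Lebesgue measure on $\omega$.

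Since $k\ge2$, a perforated cell is a connected Lipschitz set. As in \cite{CS}, a $BV$ function on $\omega$ can thus be extended to the cube cell by cell, multiplying its total variation by at most $C$. The Sobolev--Poincar\'e inequality in the cube then gives, uniformly in $N$,
\begin{equation}\label{section}
P_\omega(E)\ge c\min\{|E|,|\omega\setminus E|\}^{1-1/k},\qquad E\subset\omega.
\end{equation}
For $c\le\theta\le1$ define $Z_\theta$ on $\omega$, cell by cell, by
\[
\xi\mapsto\big(1-\theta(1-\|\xi\|^k)\big)^{1/k}\,\xi/\|\xi\|.
\]
This map fixes the boundaries of the cells, enlarges the holes, and has constant Jacobian $\theta$. Its differential is bounded together with its inverse, and $|Z_\theta(z)-z|+|\partial_\theta Z_\theta|\le C\beta^2$.

\smallskip\noindent\emph{Step 2: the domain.}
For $|t|<T:=1-\beta^4$, $z\in\omega$ and $y\in\R^k$, set
\begin{gather*}
r=1-|t|,\qquad a=1-t^2,\qquad J(t)=r^k+(H-|t|)_+,\\
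m_0=\beta^2\int_\omega|z|^2dz,\qquad e(z)=\beta^2|z|^2-m_0,\qquad\theta(t)=\frac{J(t)}{2a^k(1+2m_0t^2)},\\
F(t,y)=\Big(t+ta\,(|y|^2-m_0)-\tfrac23m_0t^3,\ ay\Big).
\end{gather*}
Note that $e=O(\beta^2)$, $\int_\omega e\,dz=0$, $c\le\theta\le1$ and $|\theta'|\le C$. We define
\[
X(t,z)=F\big(t,\beta Z_{\theta(t)}(z)\big),\qquad\Omega_\beta=X\big((-T,T)\times\omega\big).
\]
The map $F$ is injective on $\{|t|<1,\ |y|\le C\beta\}$. Indeed, for fixed $x'=ay$ the admissible values of $t$ form an interval, on which the first component has derivative $1+|x'|^2(t/a)'+O(\beta^2)>0$. Together with the formula for $\det DF$ below, this shows that $F$ is a smooth diffeomorphism. The set $F^{-1}(\Omega_\beta)$ is a box minus finitely many separated tubes, with cubic sections whose side is a Lipschitz function of $t$. So $\Omega_\beta$ is a bounded Lipschitz domain. It is symmetric under $x_1\mapsto-x_1$, which corresponds to $t\mapsto-t$.

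We have
\[
\partial_tF=(b,-2ty),\qquad \partial_yF\,\eta=a\,(2t\,y\cdot\eta,\eta),
\]
where $b=1+(1-3t^2)(|y|^2-m_0)-2m_0t^2$. At $y=\beta Z_\theta(z)$ we have $|y|^2-m_0=e+O(\beta^4)$, and hence
\begin{gather*}
|\partial_tF|=1+ae+O(\beta^4),\qquad\partial_tF\cdot\partial_yF\,\eta=O(\beta^3)\,a|\eta|,\\
\det DF=a^k(b+4t^2|y|^2)=a^k(1+2m_0t^2)\big(1+(1+t^2)e+O(\beta^4)\big).
\end{gather*}
Let $\Pi$ be the range of $\partial_yF$, that is, the tangent hyperplane to $\{t=\text{const}\}$, and let $\nu$ be its unit normal. The vector $\partial_tX-\partial_tF$ lies in $\Pi$ and is $O(\beta^3)$. So $\partial_tX$ equals $(1+ae+O(\beta^4))\nu$ plus a vector of $\Pi$ of length $O(\beta^3)$. Also, $\partial_zX$ has range $\Pi$ and norm at most $C\beta r$. With $A=\beta^k|\omega|/2$ and $h=1+2t^2e$, we deduce
\begin{gather}
dx=AJ\big(1+(1+t^2)e+O(\beta^4)\big)dt\,dz,\qquad|Dt|=1-ae+O(\beta^4),\label{vol}\\
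|Dv|\,dx\ge(1-C\beta^4)AJ\Big(h^2|\partial_t\tilde v|^2+\frac{c^2|D_z\tilde v|^2}{\beta^2r^2}\Big)^{1/2}dt\,dz,\qquad\tilde v=v\circ X.\label{grad}
\end{gather}
By approximation and lower semicontinuity, the integrated form of \eqref{grad} holds for $v\in BV(\Omega_\beta)$.

Let $\Psi(|x|)$ be the first Dirichlet eigenfunction of the unit ball. The function $\operatorname{sgn}(t)\Psi(1-|t|)$ is odd, hence admissible for $\mu_1(\Omega_\beta)$. In its Rayleigh quotient the terms linear in $e$ integrate to zero, and $\int(J-r^k)\,dt=H^2$. Thus \eqref{vol} gives
\begin{equation}\label{upper}
\mu_1(\Omega_\beta)\le(1+C\beta^4)\lambda,\qquad|\Omega_\beta|=\frac{2A}{n}\big(1+O(\beta^4)\big).
\end{equation}

\smallskip\noindent\emph{Step 3: the isoperimetric constant.}
We claim that
\begin{equation}\label{K}
K_n(\Omega_\beta)\ge(1-C\beta^4)\,n^{1-1/n}A^{1/n}.
\end{equation}
We follow the slicing method used for isoperimetric inequalities in products (see \cite{BM}). Let $E\subset\Omega_\beta$ have finite perimeter and $0<|E|<|\Omega_\beta|$. Put
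\[
\chi=\chi_E\circ X,\qquad f(t)=\int_\omega h\chi\,dz\in[0,1].
\]
Since $e$ has mean zero, $|\int_\omega e\chi\,dz|\le C\beta^2\hat f$.

We also regard $f$ as a function of $s=2\int_{-T}^tJ\big/\int_{-T}^TJ\in(0,2)$. We have $ds=n(1+O(\beta^4))J\,dt$. Moreover $\min\{s,2-s\}\le(1+C\beta^4)r^n$ and $|s-1|\ge\min\{|t|,H\}$. Consequently
\begin{equation}\label{JJ}
J(t)\ge(1-C\beta^4)\J(s).
\end{equation}
Passing to the complement of $E$ if necessary, assume $\rho^n:=\int f\,ds\le1$. Put $d=\int\hat f\,ds\le\rho^n$. By \eqref{vol}, $n|E|/A\le(1+C\beta^4)\rho^n+C\beta^2d$, whence
\begin{equation}\label{volE}
(n|E|/A)^{1-1/n}\le(1+C\beta^4)\rho^k+C\beta^2d/\rho .
\end{equation}

Let $\alpha_1$ and $\alpha_2$ be the projections on the $t$-axis of the measures $Jh|D_t\chi|$ and $cJ|D_z\chi|/(\beta r)$. Write $\|\cdot\|$ for the total variation. By \eqref{grad} and Minkowski's inequality,
\[
P_{\Omega_\beta}(E)\ge(1-C\beta^4)A\,\|(\alpha_1,\alpha_2)\| .
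\]
Differentiating $f$, and applying \eqref{section} to the slices, we get
\begin{equation}\label{alpha}
\alpha_1\ge J|Df|-C\beta^2\hat f\,ds,\qquad\alpha_2\ge\frac{c}{\beta r}\hat f^{\,1-1/k}\,ds .
\end{equation}

If $\|\alpha_1\|\ge2\rho^k$, then \eqref{volE} gives $P_{\Omega_\beta}(E)\ge A(n|E|/A)^{1-1/n}$. Otherwise $\int J|Df|\le3\rho^k$. There is a point $t'\in(-\frac12,\frac12)$ with $f(t')\le C\rho^n$, and $J\ge(r(t)/2)^k$ between $t'$ and any $t$. It follows that $r^kf\le C\rho^k$. So \eqref{alpha} gives
\[
\alpha_2\ge2\Lambda\hat f\,ds,\qquad\Lambda=\frac{c_0}{\beta\rho},
\]
with $c_0=c_0(n)>0$. We fix $M$ by Lemma \ref{oned} for this $c_0$. We now use the inequality $\sqrt{x^2+4y^2}\ge(1-\beta^4)\sqrt{x^2+y^2}+\beta^2y$, then \eqref{alpha} and \eqref{JJ}, and finally Lemma \ref{oned}. We obtain
\begin{align*}
\|(\alpha_1,\alpha_2)\|&\ge(1-C\beta^4)\F(f)-C\beta^2d+\beta^2\Lambda d\\
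&\ge(1-C\beta^4)\rho^k+\frac{c_0\beta}{2}\,\frac d\rho .
\end{align*}
In view of \eqref{volE}, in both cases $P_{\Omega_\beta}(E)\ge(1-C\beta^4)A(n|E|/A)^{1-1/n}$. This proves \eqref{K}.

By \eqref{upper} and \eqref{K}, $\B(\Omega_\beta)\ge(1-C\beta^4)\lambda$, and so $\mu_1(\Omega_\beta)\le(1+C\beta^4)\B(\Omega_\beta)$. Finally \eqref{bct}, \eqref{upper} and \eqref{K} give $c\beta\le K_n(\Omega_\beta)^{n/(n-1)}\le C\beta$. Estimate \eqref{opt} follows. \qed

\section{Proof of Theorem \ref{plane} and comparison with previous results}

Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain. Put $[E]=\min\{|E|,|\Omega\setminus E|\}$; this quantity is subadditive under symmetric differences. Let $\gamma$ be a rectifiable path in $\overline\Omega$, of length $|\gamma|$, which is closed or has both ends on $\partial\Omega$. Close it along $\partial\Omega$ if necessary, and take the points of $\Omega$ with odd winding number. This defines a set $E_\gamma$, up to complementation, with $P_\Omega(E_\gamma)\le|\gamma|$.

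Let $v\in C^\infty(\R^2)$. For a.e.\ $t$ the set $\Omega\cap\{v=t\}$ consists of finitely many disjoint simple paths $\gamma_i$ of this kind. Up to complementation, $\Omega\cap\{v>t\}$ is the symmetric difference of the sets $E_{\gamma_i}$. Hence
\begin{equation}\label{cuts}
[\Omega\cap\{v>t\}]\le\sum_i[E_{\gamma_i}] .
\end{equation}

\subsection{The lower bound}
We use the notation of Section 2, where now $V=A=\beta=K^2/2$. If \eqref{est2} is false, there is a sequence of simply connected domains along which $\delta=o(\beta^3)$. By Theorem \ref{main}, $\beta\to0$. We omit the index of the sequence.

\smallskip\noindent\emph{Step 1: there is $x_0\in\Omega$ with $\operatorname{dist}(x_0,\partial\Omega)\ge\beta/10$ and $|w(x_0)|\le2\beta^2$.}
The function $w$ is continuous in $\Omega$. Choose $v\in C^\infty(\R^2)$ close to $w$ in $W^{1,1}(\Omega)$, with $|v-w|\le\beta^2$ at distance at least $\beta/10$ from $\partial\Omega$. We apply Lemma \ref{layer} with $\ell=\beta^2$, and the coarea formula. If $v$ is close enough to $w$, we find a level $|t|<\beta^2$ as in \eqref{cuts} with
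\[
\sum|\gamma_i|\le(1+o(1))\beta,\qquad[\Omega\cap\{v>t\}]=(\tfrac12+o(1))\beta .
\]
Since $[E_\gamma]\le|\gamma|^2/(2\beta)$, \eqref{cuts} gives $\sum|\gamma_i|^2\ge(1-o(1))\beta^2$. So one path, say $\gamma_1$, has length $(1+o(1))\beta$, and the others have total length $o(\beta)$. By \eqref{cuts} again, $[E_{\gamma_1}]=(\frac12+o(1))\beta$. The path $\gamma_1$ is not closed, for otherwise it would enclose an area $O(\beta^2)$.

Let $x_0$ be the midpoint of $\gamma_1$. Suppose that a segment shorter than $\beta/10$ joins $x_0$ to $\partial\Omega$. Adding it to each half of $\gamma_1$, we get two paths $\gamma',\gamma''$ of length at most $(\frac35+o(1))\beta$, and $E_{\gamma_1}=E_{\gamma'}\triangle E_{\gamma''}$ up to complementation. Then $[E_{\gamma_1}]\le(\frac9{25}+o(1))\beta$, a contradiction. Thus $x_0$ has the required properties.

\smallskip\noindent\emph{Step 2: blow-up.}
By \eqref{norm} and the definition of $K$, the Sobolev inequality
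\[
\Big(\frac1V\int_\Omega v^2\Big)^{1/2}\le\frac CV\int_\Omega(|Dv|+|v|)
\]
holds with an absolute constant. Moser's iteration and Lemma \ref{deficit} give $\|u\|_\infty^p\le CV^{-1}\int_\Omega|u|^p\le C$. Hence $Q(s)\le C\min\{s,V-s\}$, and $G\le C$.

For $\xi\in B_{1/10}$ let $U(\xi)=w(x_0+\beta\xi)/\beta$. We evaluate $u,\sigma,G,Y$ at $x_0+\beta\xi$ as well. Then $U(0)\to0$ and
\[
-\Delta_pU=\beta\Phi,\qquad\Phi=\mu|u|^{p-2}u=O(1).
\]
By \eqref{def}, $\int Y\,d\xi=o(\beta^2)$. As $|DU|^p\le C(G^p+Y)$, the gradients $DU$ are bounded in $L^p$. By the interior estimates for the $p$-Laplacian \cite{T}, $U$ is bounded in $C^{1,\alpha}(B_{1/20})$ for some $\alpha>0$, which we take less than $\min\{1,p-1\}$. From now on we work in this disc. Along a subsequence, $U\to U_0$ in $C^1$, with $U_0(0)=0$. Since $u=u^\star(V/2)+\beta U$, the function $\Phi$ is bounded in $C^{0,\alpha}$, and we may assume that it converges uniformly to a constant $q$.

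Lemma \ref{layer} (i), with $\ell=C\beta$, gives $\sigma=V/2-A\beta(U_0+o(1))$. Between $V/2$ and $\sigma$ we have $Q'=q+o(1)$. Together with \eqref{corner}, this yields
\[
G^{p-1}=\frac{Q(\sigma)}{I(\sigma)}=1+\beta\big(|U_0|-qU_0\big)+o(\beta).
\]
As $DU$ is bounded and $G\to1$, we have $Y\ge c(|DU|-G)^2$. So $|DU|-G=o(\beta)$ in $L^2$. In particular $|DU_0|\equiv1$, and $\varphi=\log|DU|$ satisfies
\begin{equation}\label{kink}
(p-1)\varphi/\beta\to|U_0|-qU_0\quad\text{in }L^2(B_{1/20}).
\end{equation}
The limit is not differentiable at the origin.

\smallskip\noindent\emph{Step 3: regularity.}
Since $|DU|\to1$ uniformly, the equation for $U$ is uniformly elliptic and $U\in W^{2,2}_{\rm loc}$. We derive an equation for $\varphi$, as done for $p$-harmonic functions in \cite{Al}. Write $DU=e^\varphi\nu$, with $\nu=(\cos\vartheta,\sin\vartheta)$, and let $\tau=(-\sin\vartheta,\cos\vartheta)$. The relations $\operatorname{curl}DU=0$ and $-\Delta_pU=\beta\Phi$ read
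\[
\partial_\nu\vartheta=\partial_\tau\varphi,\qquad\partial_\tau\vartheta=-(p-1)\partial_\nu\varphi-\beta\Phi e^{(1-p)\varphi}.
\]
Since $\operatorname{curl}D\vartheta=0$, we obtain
\[
\operatorname{div}\big((\mathrm{Id}+(p-2)\nu\otimes\nu)D\varphi\big)=-\beta\operatorname{div}\big(\Phi e^{(1-p)\varphi}\nu\big).
\]
The coefficients and the field $\Phi e^{(1-p)\varphi}\nu$ are bounded in $C^{0,\alpha}$, and $\varphi/\beta$ is bounded in $L^2$. By the interior estimates for linear equations in divergence form \cite[Chapter 8]{GT}, $\varphi/\beta$ is bounded in $C^{1,\alpha}(B_{1/40})$. This contradicts \eqref{kink}. \qed

\subsection{Optimality of the exponent}
For small $\beta$, let $T_\beta$ be the triangle with vertices $(\pm1,0)$ and $(0,\tan\beta)$. We first check that $K_2(T_\beta)^2=2\beta$ (cf.\ \cite{Ci}). Small sectors at an acute vertex give $K_2(T_\beta)^2\le2\beta$.

Conversely, each path $\gamma_i$ in \eqref{cuts} cuts off a region which meets at most two sides along its boundary. These sides span a convex sector of opening at least $\beta$. By the isoperimetric inequality in sectors \cite{LP}, $[E_{\gamma_i}]\le|\gamma_i|^2/(2\beta)$. So \eqref{cuts} gives $2\beta[E]\le P_{T_\beta}(E)^2$ for smooth sets, and by approximation for all sets. Therefore
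\[
\B(T_\beta)=\lambda R^{-p},\qquad R^2=\frac{\tan\beta}{\beta}.
\]

In polar coordinates centred at $(1,0)$, the right half of $T_\beta$ is $\{0<\phi<\beta,\ 0<r<R+\varepsilon(\phi)\}$, where $\varepsilon=1/\cos\phi-R$. We have $\varepsilon=O(\beta^2)$ and $\varepsilon'=O(\beta)$. Since $\int_0^\beta(2R\varepsilon+\varepsilon^2)\,d\phi=0$, the mean value of $\varepsilon$ is $O(\beta^4)$. Define a function $\varrho$, with values in $(0,R)$, by
\[
r=\varrho+\frac{\varepsilon(\phi)}{\beta}(\varrho-R+\beta)_+ .
\]
Then $\varrho=r$ where $\varrho<R-\beta$. In the remaining layer,
\begin{align*}
dx&=\big(1+\varepsilon/\beta+O(\beta^2)\big)\varrho\,d\varrho\,d\phi,\\
|D\varrho|^pdx&=\big(1+(1-p)\varepsilon/\beta+O(\beta^2)\big)\varrho\,d\varrho\,d\phi .
\end{align*}
We take as test function the odd extension of $\Psi(\varrho/R)$. After integration in $\phi$, the errors are $O(\beta^2)$ on an interval of length $\beta$. Hence
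\[
\mu_1(T_\beta)\le(1+C\beta^3)\lambda R^{-p}\le\big(1+CK_2(T_\beta)^6\big)\B(T_\beta),
\]
which completes the proof of Theorem \ref{plane}. \qed

\subsection{Comparison with previous results}
Let
\[
\mathcal D_n(\kappa)=\inf\big\{\mu_1(\Omega)/\B(\Omega)-1:\ K_n(\Omega)\ge\kappa\big\},
\]
the infimum being taken over bounded Lipschitz domains of $\R^n$. The result of \cite{BCT1} states that $\mathcal D_n\ge0$, and that of \cite{BCT2} states that $\mathcal D_n(\kappa)\to0$ as $\kappa\to0$. Theorem \ref{main} shows that $\mathcal D_n(\kappa)>0$ for all $\kappa>0$. The domains $\Omega_\beta$ and $T_\beta$ are defined for all small $\beta$, so for small $\kappa$ we have
\[
c\,\kappa^{\frac{4n}{n-1}}\le\mathcal D_n(\kappa)\le C\kappa^{\frac{4n}{n-1}}\quad(n\ge3),\qquad c\,\kappa^8\le\mathcal D_2(\kappa)\le C\kappa^6 .
\]
Among simply connected planar domains, or among convex ones, the exact order is $\kappa^6$.

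For a centrally symmetric convex planar domain of width $w(\Omega)$ one has $K_2(\Omega)^2=2w(\Omega)^2/|\Omega|$, see \cite{Ci}. For $p=2$, \eqref{est2} then becomes
\[
\mu_1(\Omega)\ge j_{0,1}^2\,\frac{w(\Omega)^2}{|\Omega|^2}\left(1+c\,\frac{w(\Omega)^6}{|\Omega|^3}\right),
\]
where $j_{0,1}$ is the first zero of the Bessel function $J_0$. The leading term is the bound obtained for this class in \cite{BCT1}.

A remainder of sharp order for the Payne--Weinberger inequality was found by Amato, Bucur and Fragal\`a \cite{ABF}. It concerns convex sets and involves the second John semi-axis. Estimate \eqref{est} needs no convexity, and it involves only the quantities already present in \eqref{bct}.

\end{document}
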